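# A computer-free proof that Haiman's conjectures fail in every dimension above two

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. Let $S=\mathbb C[x_{ia}]$ be the coordinate ring of $n$ points $p_1,\dots,p_n\in\mathbb A^d$, and put $P_j=\mathbb C[x_{1j},\dots,x_{nj}]$. Let $J\subset S$ be generated by the alternating polynomials, and let $I_{ik}$ be the ideal of $\{p_i=p_k\}$.

Let $H_{n,d}$ be the principal component of $\mathrm{Hilb}^n(\mathbb A^d)$, and put
$$X_{n,d}=\big(H_{n,d}\times_{\mathrm{Sym}^n\mathbb A^d}(\mathbb A^d)^n\big)_{\rm red}.$$
The polygraph ring $R_{n,\ell,d}$ is the reduced coordinate ring of the set of tuples $(p_1,\dots,p_n,z_1,\dots,z_\ell)$ in which every mark $z_a$ equals some $p_i$.

Haiman [H] proved for $d=2$ that $X_{n,d}$ is normal and that $R_{n,\ell,d}$ is free over $P_j$. He conjectured both statements for all $d$. Ercan disproved them as follows.

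**Theorem** ([E, main theorem]). *Let $m=96,20,10$ according as $d=3$, $d=4$, $d\ge5$. Let $n\ge m$, and let $j$ be arbitrary.*

1. *$X_{n,d}$ has a divisor along which it fails $R_1$, seminormality and the Du Bois property. Its general cycle has one point of multiplicity $m$ and $n-m$ simple points. For $d\ge5$, $X_{n,d}$ is not Gorenstein along this divisor.*
2. *The map $X_{n,d}\to\operatorname{Spec}P_j$ has a fibre of dimension at least $n(d-1)+m-2$. Its generic fibre has dimension $n(d-1)$.*
3. *There is $L_m$, depending only on $m$, such that $R_{n,\ell,d}$ is not flat over $P_j$ for $\ell\ge L_m$. If $n=m$, its projective and flat dimensions are $m-2$, and it has nonzero $S_m$-invariant Tor in every degree $1,\dots,m-2$.*
4. *For all large $r$, the ideal $J^r$ is not flat over $P_j$, and $J^r\subsetneq\overline{J^r}\subseteq\bigcap_{i<k}I_{ik}^r$. If $n=m$, its projective dimension is $m-2$.*

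As in [E], Tor means
$$T_i(M)=\operatorname{Tor}_i^{(P_j)_{\mathfrak q}}(M_{\mathfrak q},\kappa(\mathfrak q)),\qquad \mathfrak q=(x_{ij}-x_{1j}:i\le m).$$

**Previous work.** The only earlier proof I know is [E]. Its central input is the existence of punctual divisors at $(m,d)=(96,3),(20,4),(10,5)$. The first two rest on computer certificates, one of them a $284\times284$ determinant modulo $2^{31}-1$. The third rests on a smoothability theorem of Gałązka, Keneshlou and Šivic [GKS]. The underlying map, from points to leading forms, had been studied by computer for at most $95$ points of $\mathbb A^3$ in [DJNT].

**What is new.** The statement is Ercan's. The proof below is simpler in two ways.

- All three divisors are obtained by hand, with no computer calculation and no imported smoothability theorem. Symmetry reduces each case to small linear systems, which are written out and solved here. The case of $96$ points is the longest.
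- The deduction of the theorem needs none of the valuation theory, branch counts, conductor computations or supersymmetric functions used in [E]. Non-seminormality and invariant Tor both follow from the elementary identity (7).

From [E] I keep the three lengths, the use of leading forms, the pair of partitions in §4.3, and the route from blowup charts to polygraphs. No result of [E] is assumed.

## 2. Rigid point sets

A finite scheme $Z\subset\mathbb P^d$ has *type $s$* if it lies on no form of degree $s-1$ and imposes independent conditions on forms of degree $s$.

Suppose $Z$ is reduced, and represent its points by vectors. A *motion* $v$ assigns to each $p\in Z$ a vector $v_p\in\mathbb C^{d+1}/\mathbb Cp$. For $F\in I(Z)_s$ put $(vF)(p)=dF_p(v_p)$. Call $v$ a *flex* if every such $vF$ is the restriction of a form of degree $s-1$.

Constant motions are flexes. Call $Z$ *rigid* if it has no others. This is a maximal-rank condition on a matrix, so it is open among sets of type $s$. (In the language of Pinkham and Greuel, the cone over $Z$ has $T^1_{-1}=0$; see [St].)

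**Proposition 1.** *There are rigid sets of $10$ points in $\mathbb P^5$, $20$ points in $\mathbb P^4$ and $96$ points in $\mathbb P^3$, of types $2$, $3$ and $7$.*

### 2.1. Ten points

This configuration is due to Stevens [St], who treated it by computer. Index the coordinates $x_{ab}$ by the edges of the complete graph on $\{a,b,c,d\}$. Take the six coordinate points $P_{ab}$ and the four points $Q_a=P_{ab}+P_{ac}+P_{ad}$.

The quadrics $x_{ab}x_{ac}$ and $x_{ab}^2$ span the functions on $Z$, so $Z$ has type $2$. Its ideal contains
$$f=x_{ab}x_{cd},\qquad g=x_{ab}(x_{ac}-x_{ad})$$
and their permutations.

Let $v$ be a flex. Apply the relation $Q_c=P_{ca}+P_{cb}+P_{cd}$ to the linear forms $vf$ and $vg$. This shows that the $ab$-component of $v$ is the same at $Q_c$, $P_{cd}$ and $P_{ac}$. By symmetry it is the same at all points with $x_{ab}=0$.

Subtract a constant motion to make all these components zero. Then $v$ vanishes at the $P_{ab}$. The relation for $Q_a$, applied to $vg$, shows that $v_{Q_a}$ is a multiple of $Q_a$. So $Z$ is rigid.

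### 2.2. Twenty points

Let $\zeta\in\mu_5$ multiply $x_k$ by $\zeta^k$, for $k\in\mathbb Z/5$. Unions of four orbits form an irreducible family. The cyclic shift of coordinates preserves this family and permutes the five weight spaces of motions transitively. It therefore suffices to find one member of type $3$ whose *invariant* flexes are multiples of $\partial/\partial x_0$.

Take the orbits of
$$P=(1,1,0,0,1),\quad Q=(1,0,1,1,0),\quad R=(1,1,1,1,1),\quad T=(0,1,-1,-1,1).$$
The map $(\rho x)_{2k}=x_k$ exchanges $P$ and $Q$, fixes $R$, and negates $T$. It also permutes the nonzero weights transitively.

The three quadrics of weight $0$ are independent on $P,Q,R,T$, and so are the three of weight $1$. Their values satisfy, respectively, the relations
$$\lambda_0=[P]+[Q]-2[R]+[T],\qquad \lambda_1=-[P]-2[Q]+[R]+[T].$$
The cubics $x_0^3,x_0x_1x_4,x_0x_2x_3,x_1^2x_3$ of weight $0$ are independent on these four points. So are the cubics $x_0x_2x_4,x_0^2x_1,x_0x_3^2,x_1x_2x_3$ of weight $1$. Hence $Z$ has type $3$.

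The weight-one cubics
$$f_1=x_1x_2x_3-x_0x_2x_4,\quad f_2=x_0x_2x_4-x_3x_4^2,\quad f_3=x_1^2x_4-x_0^2x_1,\quad f_4=x_0x_3^2-x_2^3$$
vanish at $P,Q,R$ and equal $1$ at $T$. So for an invariant flex $v$, the four numbers $N_i=\lambda_1(df_i(v))$ are equal.

We may assume $v_{\rho p}=z\rho v_p$ with $z^4=1$. If $z=1$, subtract a multiple of $\partial/\partial x_0$ to make $v_R=0$. The cases are:

| | $z=-1$ | $z=1$ | $z^2=-1$ |
|---|---|---|---|
| $v_P$ | $(a,0,b,b,0)$ | $(a,0,b,b,0)$ | $(0,a,b,-b,-a)$ |
| $v_R$ | $c(0,1,-1,-1,1)$ | $0$ | $c(0,1,z,-z,-1)$ |
| $v_T$ | $0$ | $(c,e,e,e,e)$ | $e(0,1,z,-z,-1)$ |
| $N_1$ | $b-c$ | $b+c-e$ | $(1+4z)b+(2-z)c+e$ |
| $N_2$ | $2b-c$ | $e-c-2b$ | $-(2+2z)b+(1+2z)c-(2-z)e$ |
| $N_3$ | $2a-2b+2c$ | $2a+2b+3e$ | $e-2zb$ |
| $N_4$ | $2a+c$ | $c-2a-3e$ | $z(10a-5c-3e)$ |

**Case $z=-1$.** The equalities give $b=c=a=0$.

**Case $z=1$.** They give $c=2e$ and $a=b=-2e/3$. The cubic
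$$F=4x_0(x_0^2-x_1x_4-x_2x_3)+\sum_{k\ne0}x_k^2x_{3k}$$
vanishes on $Z$, and $\lambda_0(vF)=0$ reads $4a+b-2c-e=0$. So $v=0$.

**Case $z^2=-1$.** The equalities $N_1=N_2=N_3$ give $(2-z)c=-(1+6z)b$ and $(3-z)e=(4-z)b$. For $F=x_1^2x_3-x_2x_4^2$, the equation $\lambda_0(vF)=0$ reads $b+2(2-z)c+(2+z)e=0$. Hence $(2+z)e=(1+12z)b$. It follows that $b=e=c=0$, and then $N_4=0$ gives $a=0$.

## 3. Ninety-six points

We start from a symmetric scheme made of $20$ double points and $16$ simple points. Up to symmetry, its flexes are governed by two small systems. We solve these, and then remove the remaining flexes by moving the simple points.

### 3.1. Double points

At a double point $V(\mathfrak m^2)$, define a motion to be a linear map $\varphi:\mathfrak m^2/\mathfrak m^3\to\mathfrak m/\mathfrak m^2$. Let $vF$ be the 1-jet obtained by applying $\varphi$ to the quadratic part of $F$. Flexes are defined as before.

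In local coordinates $X_1,X_2,X_3$, with $\{i,j,k\}=\{1,2,3\}$, write
$$\varphi(X_i^2)=a_iX_i+r_{ij}X_j+r_{ik}X_k,\qquad \varphi(X_iX_j)=b_{ji}X_i+b_{ij}X_j+c_kX_k.$$
Given $\alpha\in\mathbb C^3$, call $\varphi$ *admissible* if
$$a_i=b_{ij}+b_{ik},\qquad \alpha_i(b_{ij}-b_{ik})=\alpha_jr_{ji}-\alpha_kr_{ki}.\tag{1}$$
Constant motions are admissible.

**Lemma 2.** *Let $\alpha_1\alpha_2\alpha_3\ne0$. Suppose a scheme of simple and double points in $\mathbb P^3$ has type $s$ and has only constant admissible flexes. Then there is a rigid set of the same length and type.*

*Proof.* Deform each double point to the four points
$$X_jX_k=z\alpha_iX_i,\qquad X_i^2=z^2\alpha_j\alpha_k.$$
Their functions have basis $1,X_1,X_2,X_3$ for all $z$. Apply the following twelve vector fields to these equations and let $z\to0$. The nonzero coefficients in the limit are:

- for $\partial_i$: $a_i=2$ and $b_{ij}=b_{ik}=1$;
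- for $z^{-1}X_k\partial_j$: $r_{ji}=2\alpha_i$ and $b_{ij}=-b_{ik}=\alpha_j$;
- for $z^{-1}X_i\partial_i$: $(c_i,c_j,c_k)=(-\alpha_i,\alpha_j,\alpha_k)$.

These limits form a basis of the solutions of (1). So the matrix defining flexes of the deformed set converges to the matrix defining admissible flexes. Rank is lower semicontinuous. ∎

### 3.2. The configuration

On $\mathbb P^3$ put
$$\pi=x_0x_1x_2x_3,\qquad u_i=x_i^4/\pi,\qquad y_i=u_i-1,$$
so that $u_0u_1u_2u_3=1$. Let $\Gamma_\pm$ be the set of $16$ points with $u=\pm\mathbf 1$, where $\mathbf 1=(1,1,1,1)$.

Let $Z_0$ consist of double points at the four coordinate vertices, double points at $\Gamma_+$, and simple points at $\Gamma_-$. Its length is $16+64+16=96$.

At the vertices use the standard affine coordinates. At $\Gamma_\pm$ use $X_i=\log(u_0u_i)$. Near $\Gamma_+$, the functions $\varepsilon_i=\log u_i$ satisfy
$$2\varepsilon_0=X_1+X_2+X_3,\qquad 2\varepsilon_i=X_i-X_j-X_k.$$

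The scheme $Z_0$ is preserved by $S_4$, which permutes the $X_i$ up to sign, and hence permutes the $\alpha_i$ in (1). It is also preserved by
$$D=\{\operatorname{diag}(d_i):d_i^4=1,\ d_0d_1d_2d_3=1\}.$$
Two Laurent monomials of equal degree have the same $D$-weight exactly when their ratio is a Laurent monomial in $u$.

**Forms.** In this paragraph and the next, $\{i,j,k,l\}=\{0,1,2,3\}$. The $68$-dimensional space of sextics singular at the vertices has weight spaces
$$x_i^2\pi\langle1,u_j,u_k,u_l,u_i^{-1}\rangle,\quad x_ix_j\pi\langle1,u_k,u_l,u_ku_l\rangle,\quad x_jx_k^2x_l^3\langle1,u_i,u_iu_j,u_iu_ju_k\rangle.$$
In these brackets, the functions singular at $\mathbf 1$ are the multiples of $u_i^{-1}-u_j-u_k-u_l+2$, of $y_ky_l$, and of $0$. The first two equal $4$ at $-\mathbf 1$. So no sextic contains $Z_0$.

The $104$-dimensional space of septics singular at the vertices has weight spaces
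$$x_i^{-1}\pi^2\langle1,u_i\rangle\langle1,u_j,u_k,u_l\rangle,\qquad x_i^2x_j\pi\langle1,u_j,u_k,u_l,u_ku_l,u_i^{-1}\rangle.$$
On each of these, the five conditions at $\pm\mathbf 1$ are independent: use $1,u_j,u_k,u_l$ together with $y_iy_j$ or $y_ky_l$. So $Z_0$ has type $7$, and $I(Z_0)_7$ has basis
$$F_{ij}=x_i^{-1}\pi^2\cdot(2y_iy_j+y_0+y_1+y_2+y_3),\qquad G_{ij}=x_i^2x_j\pi\cdot2y_j(u_ku_l-1).$$
We always write such a septic as $M\cdot f(u)$, where $M$ is the displayed monomial.

**Relations on sextics.** For $g(u)$ vanishing at $\mathbf 1$, put
$$\delta g=g(-\mathbf 1),\qquad \rho_{ij}g=(u_i\partial_{u_i}-u_j\partial_{u_j})g\,(\mathbf 1).$$
The lists above give:

- a sextic $x_jx_k^2x_l^3\,g$ satisfies $(\delta+2\rho_{ij}+2\rho_{kl})g=0$;
- for a sextic $x_ix_j\pi\,g$, the number $\rho_{ij}g$ equals the coefficient of $x_i^5x_j$ minus that of $x_ix_j^5$.

We call the last two coefficients the *vertex terms* of the relation $\rho_{ij}$.

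From now on $\{i,j,k\}=\{1,2,3\}$. Put $\eta_ig=\partial g/\partial X_i(\mathbf 1)$. Then $\rho_{0i}=\eta_j+\eta_k$ and $\rho_{jk}=\eta_j-\eta_k$.

**Motions.** Motions decompose into $16$ weights, represented by $\xi=x_q/x_p^2$ with $0\le p,q\le3$. Under $S_4$ there are only two cases, $\xi=x_0/x_1^2$ and $\xi=1/x_0$. Each weight component of an admissible flex is a flex. It satisfies (1) at $\Gamma_+$, because $D$ preserves the $X_i$.

Away from the vertices, a motion of weight $\xi$ is given by one map $\varphi$ and one vector field $\theta=\sum t_i\,\partial/\partial X_i$. The jet $v(Mf)$ is $\xi M\varphi(f)$ on $\Gamma_+$, and its value on $\Gamma_-$ is $\xi M\,\theta f$. We need the following data.

| septic | quadratic part of $f$ at $\mathbf 1$ | $\theta f(-\mathbf 1)$ |
|---|---|---|
| $F_{i0}$ | $X_i^2-X_jX_k$ | $4t_i$ |
| $F_{jk}$ | $X_i^2+X_jX_k$ | $-4t_i$ |
| $G_{0i}$ | $X_i(X_j+X_k-X_i)$ | $4t_i$ |
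| $G_{ij}$ | $X_k(X_j-X_i-X_k)$ | $-4t_k$ |

For a flex, $v(Mf)$ agrees with a sextic $\xi Mg$, and $g$ satisfies the following relation.

| $\xi$ | septic | $\xi M$ | relation |
|---|---|---|---|
| $x_0/x_i^2$ | $F_{j*}$ | $x_jx_k^2x_0^3$ | $\delta-4\eta_j$ |
| | $G_{0j}$ | $x_jx_i^2x_0^3/u_i$ | $\delta+4\eta_j$ |
| | $G_{ji}$ | $x_kx_0^2x_j^3$ | $\delta+4\eta_i$ |
| | $F_{i*}$ | $x_0x_i\pi/u_i$ | $\rho_{0i}$ |
| | $G_{0i}$ | $x_jx_k\pi u_0$ | $\rho_{jk}$ |
| | $G_{jk}$ | $x_ix_j\pi/u_i$ | $\rho_{ij}$ |
| | $G_{ij}$ | $x_0x_j\pi$ | $\rho_{0j}$ |
| $1/x_0$ | $F_{i*}$ | $x_jx_k\pi$ | $\rho_{jk}$ |
| | $G_{0i}$ | $x_0x_i\pi$ | $\rho_{0i}$ |
| | $G_{ij}$ | $x_kx_j^2x_i^3$ | $\delta+4\eta_j$ |

### 3.3. Weight $x_0/x_1^2$

There are three vertex coefficients in this weight: $x_1^2\mapsto x_0$ at vertices $2$ and $3$, and $x_2x_3\mapsto x_1$ at vertex $0$. The relations for $G_{12}$, $G_{13}$ and $F_{10}$ express them linearly in terms of $\varphi$.

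The other equations have no vertex terms. For $\{j,k\}=\{2,3\}$ they are:

$$\begin{array}{ll}
F_{j0}:& a_j-c_j=t_j\\
F_{j1}:& r_{kj}+b_{1j}=-t_k\\
F_{jk}:& r_{1j}+b_{kj}=-t_1\\
G_{0j}:& a_j-b_{1j}-b_{kj}=t_j\\
G_{j1}:& b_{k1}-c_1-r_{k1}=t_k\\
G_{jk}:& b_{k1}-b_{j1}-a_1=c_j-b_{1j}-r_{1j}\\
G_{01}:& b_{12}+c_2-r_{12}=b_{13}+c_3-r_{13}\\
F_{10}+F_{1j}:& r_{12}+r_{13}-b_{23}-b_{32}+r_{kj}+b_{1j}+a_k+c_k=0.
\end{array}$$

Rows $F_{j0}$, $G_{0j}$ and $G_{jk}$ give
$$c_j=b_{1j}+b_{kj},\qquad r_{1j}=a_1+b_{kj}+b_{j1}-b_{k1}.$$
Rows $F_{jk}$ and $G_{01}$ then give $b_{23}-b_{32}=b_{21}-b_{31}=b_{12}-b_{13}$. The last row gives $c_2=c_3=-a_1$.

We will only need an open condition on $\alpha$, so we test it at $\alpha=(0,1,0)$. There (1) gives $r_{21}=r_{23}=0$ and $b_{21}=b_{23}$. Hence
$$-b_{13}=t_2=2b_{23}+a_1=-a_1-2b_{13},$$
so $b_{13}=-a_1$. Every unknown is now determined by $a_1$. For $a_1=1$, in the basis $X_1,X_2,X_3$,
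$$\begin{array}{lll}
\varphi(X_1^2)=(1,1,-2),&\varphi(X_2^2)=0,&\varphi(X_3^2)=(3,3,-6),\\
\varphi(X_1X_2)=(0,2,-1),&\varphi(X_1X_3)=(-3,-1,-1),&\varphi(X_2X_3)=(-1,-3,0),
\end{array}$$
and $t=(2,1,-5)$. In particular,
$$\begin{gathered}
\theta(\log u_0,\dots,\log u_3)=(-1,3,2,-4),\qquad \varphi(4\varepsilon_0\varepsilon_1)=(0,4,4),\\
\varphi(4\varepsilon_1\varepsilon_2)=(2,6,-6),\qquad \varphi(4\varepsilon_0\varepsilon_3)=(2,-2,-2).
\end{gathered}\tag{2}$$

### 3.4. Weight $1/x_0$

At vertex $j$, this component of an admissible motion sends $x_0x_k\mapsto\nu_{jk}x_k$ and $x_0^2\mapsto(\nu_{ji}+\nu_{jk})x_0$. It is zero at vertex $0$. The flex equations are:

$$\begin{array}{ll}
F_{i0}:& r_{ij}-r_{ik}+b_{jk}-b_{kj}=\nu_{jk}-\nu_{kj}\\
F_{kj}:& r_{ij}+b_{kj}-a_i-c_i=-\nu_{ij}-\nu_{ji}\\
G_{0i}:& r_{ij}+r_{ik}-a_i-c_j-c_k=-2(\nu_{ij}+\nu_{ik})\\
G_{kj}:& b_{ij}-c_j-r_{ij}=t_i.
\end{array}\tag{3}$$

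Suppose the $\alpha_i$ are distinct and nonzero. Suppose also that our admissible flex has no component of weight $x_q/x_p^2$ with $p\ne q$. Then (1) at the vertices gives $\nu_{ji}=\nu_{jk}=:\nu_j$.

Compare row $F_{i0}$ with the difference of rows $F_{kj}$ and $F_{jk}$. This gives $r_{ij}=r_{ik}=:r_i$, and $b_{jk}=\nu_j+n_i$ for some numbers $n_i$. The other rows then give, in turn:

- from $G_{kj}$, the sum $n_i+c_i=\gamma$ is independent of $i$;
- from $G_{0i}$, we have $r_i=\gamma-\nu_i$;
- from $F_{kj}$, the difference $n_i-\nu_i$ is independent of $i$.

Therefore $b_{ij}-b_{ik}=r_j-r_k$, and (1) becomes
$$(\alpha_i-\alpha_j)r_j=(\alpha_i-\alpha_k)r_k.$$
This system has determinant $\pm2\prod_{i<j}(\alpha_i-\alpha_j)$, so all $r_i$ vanish.

After subtracting the constant flex $\gamma\,\partial/\partial x_0$, we are left with a multiple of the solution $\nu=r=0$, $b=1$, $c=-1$, $t=2$. For this solution,
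$$\theta(\log u_0,\dots,\log u_3)=(3,-1,-1,-1),\quad \varphi(\varepsilon_j\varepsilon_k)=0,\quad \varphi(\varepsilon_0\varepsilon_i)=X_i-X_j-X_k.\tag{4}$$

### 3.5. Moving the simple points

Let $\chi=x_0^2/x_1^2$. On $\Gamma_-$ it equals each of $x_1^2/x_0^2$, $x_2^2/x_3^2$ and $x_3^2/x_2^2$. Fix $w=\sum w_i\,\partial/\partial X_i$. Let $Z_\tau$ be obtained from $Z_0$ by moving each $q\in\Gamma_-$ with velocity $\chi(q)w$. It has type $7$ for small $\tau$.

We claim that for general $(\alpha,w)$, some such $Z_\tau$ has only constant admissible flexes. By Lemma 2, this will prove Proposition 1.

Suppose not. Then the spaces of admissible flexes all have dimension at least $5$. So there is a holomorphic family $v_\tau=v+\tau\dot v+\cdots$ of admissible flexes with $v$ nonconstant. We derive one more equation on each weight component of $v$.

**Two dependencies.** For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, put
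$$h_i=y_i(u_ju_k-1),\qquad G_i=x_0^2x_i\pi\cdot h_i,\qquad F_i=x_i^{-1}\pi^2\cdot(h_j-h_k).$$
Thus $2G_i=G_{0i}$ and $2F_i=F_{ij}-F_{ik}$. Also $wh_i(-\mathbf 1)=2w_i$.

Write $F\otimes\lambda$ for the equation obtained by applying the relation $\lambda$, with its vertex terms, to $vF$. In weights $1/x_0$ and $x_0/x_2^2$ respectively, put
$$\sigma_0=\sum_i(G_i\otimes\rho_{0i}+F_i\otimes\rho_{jk}),$$
$$\begin{aligned}\sigma_2={}&G_1\otimes(\delta+4\eta_1)+G_3\otimes(-\delta-4\eta_3)+G_2\otimes4(\eta_3-\eta_1)\\&+F_1\otimes(4\eta_1-\delta)+F_3\otimes(4\eta_3-\delta)+F_2\otimes4(\eta_1+\eta_3).\end{aligned}$$

Both sums vanish on all admissible motions. For $\sigma_0$, the six equations $F_{kj}$ in (3) have the same sum as the three equations $G_{0i}$. For $\sigma_2$, there are no vertex terms, and the total coefficient of each $h_i$ is zero.

For a term $Mf\otimes\lambda$, let $\kappa$ be the coefficient of $\delta$ in $\lambda$. In both sums, $\sum\kappa f=0$.

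**The extra equation.** Let $(\varphi,\theta)$ be the component of $v$ of weight $\xi$. Let $\sigma$ be one of the dependencies, of weight $\xi\chi$. For each of its terms $Mf\otimes\lambda$, let $\xi Mg$ be the sextic that this component assigns to $Mf$.

Choose a septic $\chi M\dot f$, singular at the $20$ double points, with $\dot f(-\mathbf 1)=-wf(-\mathbf 1)$. We may choose it linearly in $w$. It is the derivative at $\tau=0$ of a family $F_\tau\in I(Z_\tau)_7$ starting at $Mf$.

Each $v_\tau F_\tau$ agrees on $Z_\tau$ with a sextic. Differentiate at $\tau=0$, and take the component $\xi\chi M\dot g$ of the derivative of that sextic. Apart from the contribution of $\dot v(Mf)$, the function $\dot g$ has 1-jet $\varphi(\dot f)$ at $\mathbf 1$, and its value at $-\mathbf 1$ is
$$\theta\dot f+\theta(\log\chi M)\,\dot f+w\big(\theta f+\theta(\log M)f-g\big)=\theta\dot f-wg+\big(w\theta f-\theta(\log\chi)\,wf\big).$$
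Here $\theta$ and $w$ are lifted to invariant vector fields on $(\mathbb C^*)^4$.

Apply $\lambda$ and sum over the terms of $\sigma$. The contributions of $\dot v$ cancel because $\sigma$ is a dependency. The last brackets cancel because $\sum\kappa f=0$. We obtain
$$\Pi:=\sum\lambda[\dot f]-w\Big(\sum\kappa g\Big)(-\mathbf 1)=0.\tag{5}$$
Here $\lambda[\dot f]$ means $\lambda$ applied to the jet $\varphi(\dot f)$, the value $\theta\dot f(-\mathbf 1)$, and any vertex terms.

**Evaluation.** After permuting coordinates, every pair $(\xi,\xi\chi)$ is one of the three cases below. In each case we evaluate $\Pi$ for one $w$, using (2) or (4). Terms with $wf(-\mathbf 1)=0$ have $\dot f=0$ and are omitted.

| case | $\xi$ | $\chi$ | $\sigma$ | $w$ | term | $2\dot f$ | $\lambda[\dot f]$ |
|---|---|---|---|---|---|---|---|
| (a) | $x_0/x_1^2$ | $x_1^2/x_0^2$ | $\sigma_0$ | $\partial/\partial X_1$ | $G_1$ | $y_1y_2/u_1$ | $0$ |
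| | | | | | $F_2$ | $-y_0y_1/u_1$ | $-1/2$ |
| | | | | | $F_3$ | $y_0y_1/u_1$ | $-1/2$ |
| (b) | $x_0/x_1^2$ | $x_1^2/x_2^2$ | $\sigma_2$ | $\partial/\partial X_2$ | $F_1$ | $u_2y_0y_3$ | $1-1$ |
| | | | | | $F_3$ | $-y_1y_2/u_1$ | $3+1$ |
| | | | | | $G_2$ | $-u_2u_3y_0y_1$ | $-2$ |
| (c) | $1/x_0$ | $x_0^2/x_2^2$ | $\sigma_2$ | $\partial/\partial X_1$ | $G_1$ | $-u_2y_0y_3/u_0$ | $2+6$ |
| | | | | | $F_3$ | $y_0y_2/u_0$ | $-2-4$ |
| | | | | | $F_2$ | $-u_2y_1y_3$ | $0$ |

Where two numbers appear, the first comes from the $\eta_i$ and the second from $\delta$. To check the second, note that $\theta(\log y_p)=\frac12\theta(\log u_p)$ at $-\mathbf 1$.

No vertex terms occur. In the first row, $\chi M\dot f$ is a multiple of $x_1^{-1}\pi^2y_1y_2$, which has no quadratic part at vertices $0$ and $1$. In the other rows it is a multiple of a permutation of $x_0^2x_1\pi y_2y_3$, which has no quadratic part at any vertex.

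It remains to compute $\sum\kappa g$.

(a) All $\kappa$ vanish, so $\Pi=-1$.

(b) The sum $\sum\kappa g$ lies in $\langle1,u_1,u_1u_2,u_1u_3,u_1u_2u_3,u_1^2u_2u_3\rangle$. Since $\sum\kappa f=0$, it is singular at $\mathbf 1$ and zero at $-\mathbf 1$. The functions in this space that are singular at $\mathbf 1$ are spanned by $u_1y_2y_3$ and $(u_1u_2-1)(u_1u_3-1)$. So the sum is a multiple of the second function, which is singular at $-\mathbf 1$. Hence $\Pi=2$.

(c) By (4), $g=y_2y_3$ for $G_1$, $g=y_1y_2$ for $G_3$, and $g=0$ for $F_1$ and $F_3$. So $w(\sum\kappa g)(-\mathbf 1)=-2$, and $\Pi=4$.

In all three cases
$$\Pi\ne0.\tag{6}$$

Now take a weight $x_q/x_p^2$ with $p\ne q$. The flex equations, (1) at $\Gamma_+$, and (5) form a linear system depending polynomially on $(\alpha,w)$. By §3.3 and (6), it has only the zero solution for one value of $(\alpha,w)$. The same therefore holds for general $(\alpha,w)$, so these twelve components of $v$ vanish.

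Then §3.4 applies. Subtract a constant flex from $v_\tau$, so that each of the four remaining components of $v$ is a multiple of a permutation of (4). By case (c), these components vanish for general $w$. So $v$ was constant, a contradiction. This proves Proposition 1. ∎

## 4. Proof of the theorem

### 4.1. The divisor

For a set $\mathcal M$ of $n$ monomials in $d$ variables, let $\Delta_{\mathcal M}$ be the determinant of their values at $p_1,\dots,p_n$. These determinants span the alternating polynomials and give Plücker coordinates on the Hilbert scheme. Consequently $X_{n,d}$ is the blowup of $J$ [H, Proposition 3.4.2 and §5.2], and its quotient by $G=S_n$ is $H_{n,d}$.

For $\Delta=\Delta_{\mathcal M}$, the chart $C=S[J/\Delta]$ is the locus where $\mathcal M$ is a basis of the functions on the scheme. It is generated by $S$ and the invariants $\Delta_{\mathcal M'}/\Delta$. Antisymmetrizing gives
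$$C^{\rm sgn}=\Delta\,C^G.\tag{7}$$

First let $(n,d)=(m,d_0)$ be one of the three cases of Proposition 1, and let $Z\subset\mathbb A^d$ be rigid of type $s$. Choose $\mathcal M$ to consist of all monomials of degree less than $s$ and some of degree $s$, with $\Delta(Z)\ne0$. Then $\Delta$ has the least possible degree $\mu$ of a nonzero alternating polynomial.

Splitting off translations gives $C=C'[\text{barycentre}]$. Here $C'$ is a nonnegatively graded domain of dimension $md-d$. Its degree-zero part $C'_0$ is generated by the ratios $\Delta_{\mathcal M'}/\Delta$ with $\deg\Delta_{\mathcal M'}=\mu$. These are the affine Plücker coordinates of the space $W(Z)$ of leading forms of $I(Z)_{\le s}$.

Under a motion $v$, an equation $F$ of $Z$ changes by a polynomial with values $-vF$ on $Z$. So $W$ is stationary to first order exactly when $v$ is a flex. By rigidity, the map $Z\mapsto W(Z)$ has generic rank $md-d-1$. Hence $\dim C'_0=\dim C'-1$.

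Thus $\mathfrak p=C'_+C$ is a prime of height one. It contains all differences of coordinates of the points, so it defines a punctual divisor. Put $B=C_{\mathfrak p}$. Taking norms shows that $B$ is obtained by inverting invariants, so (7) also holds for $B$.

Now let $n\ge m$ and $d\ge d_0$. Consider the open subset of $X_{n,d}$ on which:

- $p_{m+1},\dots,p_n$ differ from each other and from $p_1,\dots,p_m$;
- $\mathcal M$ is a basis for the part of the scheme supported at $p_1,\dots,p_m$.

That part is the graph of $d-d_0$ linear combinations of $\mathcal M$ over a scheme in $\mathbb A^{d_0}$. This description works in families and matches the loci of distinct points. It identifies our open set with an open subset of
$$\operatorname{Spec}C\times\mathbb A^{m(d-d_0)}\times\mathbb A^{d(n-m)}.$$
So $\mathfrak p$ gives a divisor $E\subset X_{n,d}$ with the required general cycle. Its local ring is $\widetilde B=B[\mathbf y]_{\mathfrak pB[\mathbf y]}$, for a set of variables $\mathbf y$.

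The divisor $E$ has dimension $nd-1$. It dominates $V(\mathfrak q)$, which has dimension $n-m+1$. The irreducible variety $X_{n,d}$ has dimension $nd$ and dominates $\mathbb A^n$. Subtracting dimensions proves part 2.

### 4.2. Failure of seminormality

Let $K=\operatorname{Frac}C'_0$ and $R=C'\otimes_{C'_0}K$. This is a one-dimensional graded domain with $R_0=K$, and it has a nonzero element $x$ of degree one. The ring $R[1/x]_0=\bigcup_kR_k/x^k$ is a finite field extension of $K$. So $R$ contains every homogeneous rational function of sufficiently large degree.

Let $h$ be a centred power sum of degree $\mu-1$. The function $u=\Delta/h$ has degree one, so $u^k\in B$ for all large $k$. But $u$ is alternating and $h\in\mathfrak p$, so (7) shows that $u\notin B$. By faithful flatness, $u\notin\widetilde B$.

The highest power of $u$ outside $\widetilde B$ has its square and cube in $\widetilde B$. Hence $\widetilde B$ is not seminormal, and in particular not regular. Du Bois singularities are seminormal [Sa, §5], so $X_{n,d}$ is not Du Bois along $E$.

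### 4.3. Failure of Gorensteinness

Let $(m,d_0)=(10,5)$. Take $Z$ from §2.1, with homogeneous ideal $I$, and use $t=\sum x_{ab}$ as the hyperplane at infinity. The limit of $Z$ under dilation is $A=\mathbb C[x_{ab}]/(I,t)$. It has Hilbert function $(1,5,4)$ and lies on our divisor.

**Lemma 3.** *The scheme $\mathrm{Hilb}^{10}(\mathbb A^5)$ is smooth at $A$.*

*Proof.* Modulo the permutations of $f$ and $g$, the monomials of any degree at least $2$ reduce to six pure powers and one monomial for each vertex of the graph. So these quadrics generate $I$.

The tangent space $\operatorname{Hom}(I,A)$ therefore lives in degrees $0,-1,-2$. Its degree-zero part has dimension at most $11\cdot4=44$. Put $g'=x_{ab}(x_{bc}-x_{bd})$. We use the syzygies
$$(x_{ac}-x_{ad})f=x_{cd}\,g,\qquad x_{bc}\,g+x_{ab}(x_{ad}x_{bc})=x_{ac}\,g'+x_{ab}(x_{ac}x_{bd}).$$
The first rules out degree $-2$.

Let $\psi$ have degree $-1$. The functional $\lambda_a=[P_{ab}]+[P_{ac}]+[P_{ad}]-\frac13[Q_a]$ is defined on $A_2$. Applied to the first syzygy, it shows that $x_{ac}$ and $x_{ad}$ have equal coefficients in $\psi(f)$. By symmetry, $\psi(f)\in\langle x_{ab},x_{cd}\rangle$ modulo $t$. Subtracting a combination of the six partial derivatives, we may assume that $\psi$ kills all permutations of $f$.

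Apply $\lambda_b$ to the second syzygy and to its version with $c,d$ exchanged. This shows that $\psi(g)$ has equal coefficients on the three edges at $b$. Modulo $t$, take them to be zero. Applying $\lambda_c$ and $\lambda_d$ to the first syzygy now gives
$$\psi(g)=r_b(x_{cd}+2x_{ac}+2x_{ad})$$
for a scalar $r_b$.

The three images of $g$ under cyclic permutation of $b,c,d$ sum to zero. So the corresponding three linear forms sum to $\gamma t$ for some $\gamma$. This forces $r_b=r_c=r_d=\gamma$ and $4\gamma=\gamma$. Hence $\psi=0$.

The tangent space thus has dimension at most $44+6=50=\dim H_{10,5}$. ∎

By Lemma 3, the one-dimensional graded ring $R^G$ is regular, so it is a polynomial ring $K[z]$. Each isotypic component of $R$ is free over $K[z]$. Hence $\bar R=R/zR$ is the regular representation of $S_{10}$.

The algebra $\bar R$ is generated over $K$ by the coordinates of the points. Its invariants lie in degree $0$. By (7), its sign component lies in degree $\mu=13$.

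Suppose $\widetilde B$ is Gorenstein. Then so is $\bar R$, and its one-dimensional socle must be the sign component. Multiplication pairs the $42$ copies of the Specht module $S^{(2^5)}$ with the $42$ copies of $S^{(5,5)}$, in degrees summing to $13$.

By Young's rule, $S^\lambda$ occurs in the span of the orbit of a monomial only if that monomial involves at least $10-\lambda_1$ of the points. So $S^{(5,5)}$ needs degree at least $5$, and $S^{(2^5)}$ needs degree at least $8$. All $42$ copies of $S^{(2^5)}$ must therefore lie in degree $8$.

Again by Young's rule, the multiplicity of $S^{(2^5)}$ among polynomials of degree $8$ is the number of semistandard tableaux of shape $(2^4)$ in five letters. That number is $15$. This contradiction completes part 1.

### 4.4. Powers of $J$

We use the following standard consequence of the depth sensitivity and rigidity of Koszul homology.

> If $k$ elements lie in the maximal ideal of a one-dimensional Noetherian local domain, their Koszul homology is nonzero in degrees $0,\dots,k-1$.

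The groups $T_i$ are the Koszul homology of the $m-1$ generators of $\mathfrak q$. Hence $T_{m-2}(\widetilde B)\ne0$.

The ring $\widetilde B$ is a localization of a chart
$$S[J/\Delta']=\varinjlim_r\,(J^r,\ \cdot\,\Delta').$$
Tor commutes with this limit, and a nonzero class in the limit is nonzero at every sufficiently late stage. So $T_{m-2}(J^r)\ne0$ for all large $r$. In particular $J^r$ is not flat.

This chart is not normal, so its fraction field has an element $u$ that is integral over the chart and lies outside it. For large $r$, multiplying an integral equation of $u$ by a power of $\Delta'$ shows that $u\Delta'^r$ is integral over $J^r$. Since $S$ is normal, $u\Delta'^r\in\overline{J^r}\setminus J^r$. Also $J\subset I_{ik}$, and the powers of $I_{ik}$ are integrally closed. This gives the inclusions in part 4.

Let $n=m$. Both $J^r$ and $R_{m,\ell,d}$ embed in free $P_j$-modules, the latter by restriction to its components. After splitting off the barycentre, these become embeddings in free modules over a polynomial ring in $m-1$ variables. Both modules therefore have projective dimension at most $m-2$. This completes part 4.

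### 4.5. Polygraphs

Return to $(n,d)=(m,d_0)$. Let $V=\big(\bigoplus_k\mathbb Ce_k\big)/\mathbb C\sum_ke_k$. Then $T_*(B)$ is the homology of $B\otimes\Lambda V$, where $\partial e_k$ is the centred $j$-th coordinate of $p_k$.

We find the invariants by Solomon's argument [So]. For each of the $m-1$ nonconstant monomials $f\in\mathcal M$, put $\gamma_f=\sum_kf(p_k)e_k$. These elements are invariant, and their product is $\Delta$ times a generator of $\Lambda^{m-1}V$.

Any invariant $\omega\in B\otimes\Lambda V$ can thus be written as $\sum c_I\gamma_I$, with invariant rational coefficients. Multiplying $\omega$ by the complementary product of the $\gamma_f$ shows that $c_I\Delta\in B^{\rm sgn}$. By (7), $c_I\in B^G$.

So $(B\otimes\Lambda V)^G$ is the Koszul complex over $B^G$ of the $m-1$ nonunits $\partial\gamma_f$. Hence $T_i(B)^G\ne0$ for $1\le i\le m-2$. Since $B$ is a localization of $C$ at invariants, the same holds for $C$. Equivariantly, $C=\varinjlim J^r\otimes\mathrm{sgn}^r$. So there is an $r$ with
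$$T_i(J^r\otimes\mathrm{sgn}^r)^G\ne0\qquad(1\le i\le m-2).$$
Put $L_m=mr$.

Following Haiman [H], divide $mr$ marks into $r$ blocks of size $m$. The functions alternating in every block form a direct summand of $R_{m,mr,d_0}$. Such a function vanishes on each component where a block repeats a point. It is therefore determined by its restriction to the component where every block is $(p_1,\dots,p_m)$.

These restrictions are exactly the $S$-linear combinations of products of $r$ determinants $\Delta_{\mathcal M'}$. Permuting the points reorders each block, so the summand is equivariantly $J^r\otimes\mathrm{sgn}^r$.

For $\ell\ge L_m$ and $d\ge d_0$, the ring $R_{m,L_m,d_0}$ is an equivariant retract of $R_{m,\ell,d}$: repeat a mark, and set the extra coordinates to zero. We may choose the $d_0$ retained coordinates to include the $j$-th. Thus $T_i(R_{m,\ell,d})^G\ne0$ for $1\le i\le m-2$. With the upper bound in §4.4, the projective and flat dimensions are both $m-2$.

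Finally let $n>m$. After localizing at $\mathfrak q$, the differences $x_{ij}-x_{kj}$ with $i\le m<k$ are units. The components on which all marks lie among $p_1,\dots,p_m$ are then disjoint from the others. So $R_{m,\ell,d}[p_{m+1},\dots,p_n]_{\mathfrak q}$ is a direct factor of $(R_{n,\ell,d})_{\mathfrak q}$.

The groups $T_i$ of this factor come from those of $R_{m,\ell,d}$ by extending the residue field and adjoining variables, so they are nonzero. Hence $R_{n,\ell,d}$ is not flat over $P_j$. This proves part 3 and the theorem. ∎
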